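\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\UGF}{UGF}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathbf P}
\newcommand{\nn}{\mathbf n}
\newcommand{\zz}{\mathbf z}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}

\begin{document}
\title[Composition operators and the exponential principle]
{The classification of composition operators, and an exponential
principle for cycle indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

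\keywords{multisort species, exponential principle, composition operator,
cycle index, cycle-closed group, totally positive algebraic integer}
\subjclass[2020]{Primary 05A15; Secondary 05E05, 18M80, 20B05}

\begin{abstract}
Cameron, Krattenthaler and M\"uller derived the exponential formula for
labelled structures from a single axiom on a composition operator, and
asked for a description of all such operators. We give this description.
Up to a natural equivalence, multisort species with a composition
operator correspond bijectively to families of integer polynomials with
constant term~$1$ and only positive real zeros, one polynomial for each
molecular species. The exponential formula is thereby lifted to an
isomorphism of species, with no associativity or commutativity assumed,
and we obtain its counterparts for cycle indices and for unlabelled
structures. We also determine which classes contain a commutative
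operator, and which contain an associative one.
\end{abstract}

\maketitle

\section{Introduction}

In Joyal's theory of species \cite{Joyal,BLL}, the exponential principle
can be stated at three levels. If the structures of a species $F$ are
sets of structures of a species $G$, then there is an {\it isomorphism}
$F\cong E(G)$, where $E$ is the species of sets. It implies a P\'olya-type
identity between {\it cycle indices}, which enumerates the unlabelled
structures. That identity in turn specialises to the {\it exponential
formula} $\GF_F=\exp(\GF_G)$ for labelled structures.

Dress and M\"uller \cite{DM} proposed to start instead from $F$ and an
operation $\eta$ that composes $F$-structures, and to take for $G$ the
species $F_\eta$ of those structures which are not composite. The main
result of Cameron, Krattenthaler and M\"uller
\cite[Theorems~1 and~4]{CKM} says that, for weighted multisort species, one
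axiom on $\eta$, called (D1), implies the labelled formula. The two higher
levels were reached only for operators that are pointwise associative and
commutative. In that case $F\cong E(F_\eta)$, by work of Menni
\cite{Menni} (see also \cite[Proposition~21]{CKM}). The problem of
characterising all composition operators is posed, and left open, in
\cite[Sec.~9]{CKM}.

The purpose of this article is to solve that problem, and to establish the
exponential principle at all three levels from (D1) alone. The isomorphism
$F\cong E(F_\eta)$ is false in this generality, and so is the usual
unlabelled formula. Informally, the correct statement is
\begin{equation}\label{eq:informal}
F\;\cong\;\prod_M\prod_i\Big(\sum_{k\ge0}a_{M,i}^{\,k}\,E_k(M)\Big).
\end{equation}
Here $M$ runs through the molecular species, $E_k$ is the species of
$k$-element sets, and the $a_{M,i}$ are positive numbers whose sum over $i$
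is the multiplicity of $M$ in $F_\eta$. The classical case is the one where
all $a_{M,i}$ equal~$1$. In general these numbers may be {\it irrational},
and \eqref{eq:informal} has to be expanded before it makes sense. The exact
condition is that, for each $M$, the product $\prod_i(1-a_{M,i}t)$ should
be a polynomial with integer coefficients. These polynomials form a
complete system of invariants, and they can be prescribed freely.

Several pieces of earlier work are close to ours. Mehrle, Rose and
Stapleton \cite{MRS} study {\it exponential elements}, that is, sequences
of objects attached to the symmetric groups which restrict to products on
Young subgroups, and they prove a universal exponential relation for them.
In the special case where all indecomposable structures are single points
of one sort, our objects are those exponential elements of Burnside rings
which are represented by actual sets. We show that these are sums of coset
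spaces of Young subgroups, which fails for virtual sets by
\cite[Sec.~16]{MRS}, and we list them all. Lechner, Pennig and Wood
\cite{LPW} classified the characters that arise from unitary involutive
solutions of the Yang--Baxter equation, and Assakaf \cite{Assakaf} extended
this to wreath products. Their parameters are integers after rescaling.
These results concern linear representations, and their counterpart here
is the associative case, for which we shall use \cite{LPW}. Finally, two
ingredients of our proof have classical sources, namely Cameron's
cycle-closed permutation groups \cite{Cameron} and Kingman's theorem on
partition structures \cite{Kingman}. We prove directly what we need of
both.

The next section contains the definitions and the two main results: the
classification (Theorem~\ref{thm:class}) and the formula for cycle indices
(Theorem~\ref{thm:cycle}). Both rest on Proposition~\ref{prop:shape},
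according to which (D1) forces every automorphism group to be a product of
full wreath products. This proposition is prepared in
Section~\ref{sec:aux1} and proved in Section~\ref{sec:shape}.
Section~\ref{sec:aux2} translates the existence of a composition operator
into a statement about symmetric functions, and Section~\ref{sec:main}
completes the proofs of the theorems. Three examples follow in
Section~\ref{sec:illust}. In the last section we show that pointwise
commutativity {\it by itself\/} implies $F\cong E(F_\eta)$, and that a
class contains a pointwise associative operator exactly when all $a_{M,i}$
are integers.

\section{Set-up and main results}\label{sec:setup}

We work in the framework of \cite[Sec.~2]{CKM}, with lighter notation. Fix
$r\ge1$. An object of $\mathbf{Set}^r$ is treated as one finite set
$\Omega$ whose points have sorts in $[r]=\{1,\dots,r\}$. Its {\it size} is
the vector $\nn=(n_1,\dots,n_r)$ that counts the points of each sort, and
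$[\nn]$ denotes a standard set of this size. Bijections between such sets
always preserve sorts, and $S_\Omega$ is the group of bijections
$\Omega\to\Omega$.

A {\it species} $F$ assigns a finite set $F[\Omega]$ of {\it structures} to
each $\Omega$, functorially with respect to bijections. We write $\sigma x$
for $F[\sigma](x)$, and $\Aut(x)$ for the stabiliser of $x\in F[\Omega]$ in
$S_\Omega$. An {\it unlabelled structure} is an isomorphism class of
structures.

Consider a family $\eta$ of injective maps
\[
\eta=\eta_{U,V}:F[U]\times F[V]\to F[U\amalg V],
\]
indexed by the pairs of disjoint sets, which is natural in the sense that
\begin{equation}\label{eq:nat}
(\sigma\amalg\tau)\,\eta(x,x')=\eta(\sigma x,\tau x').
\end{equation}
Let $I(U,V)$ be the image of $\eta_{U,V}$. Then $\eta$ is a {\it composition
operator} if it satisfies the following axiom.

\medskip
(D1) {\it Whenever $U\amalg V=U'\amalg V'$, we have}
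\[
I(U,V)\cap I(U',V')=
\eta\big(I(U\cap U',U\cap V')\times I(V\cap U',V\cap V')\big).
\]

\noindent
If, in addition, $F$ has at least one structure, we call $(F,\eta)$ a {\it
decomposable pair}. The species $F_\eta$ of {\it indecomposable} structures
consists of the structures on non-empty sets that lie in no $I(U,V)$ with
$U\ne\emptyset\ne V$. Two decomposable pairs $(F,\eta)$ and $(F',\eta')$
are {\it equivalent\/} if some species isomorphism $F\to F'$ maps each set
$I(U,V)$ onto the corresponding set for $\eta'$.

A {\it partitioned species} is a species $F$ in which every
$x\in F[\Omega]$ carries a set partition $\pi(x)$ of $\Omega$, with
$\pi(\sigma x)=\sigma\pi(x)$. The members of $\pi(x)$ are the {\it blocks}
of $x$. Such a species gives rise to two functors on pairs of disjoint
sets,
\begin{align*}
(F\times F)[U,V]&:=F[U]\times F[V],\\
\Delta F[U,V]&:=\{x\in F[U\amalg V]:U\text{ is a union of blocks of }x\}.
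\end{align*}
Their structures have blocks as well, if we put
$\pi(x,x'):=\pi(x)\cup\pi(x')$. A natural isomorphism is {\it
block-preserving} if it commutes with $\pi$. Lemma~\ref{lem:blocks} will
show that, for a decomposable pair, there is exactly one way to make $F$ a
partitioned species with $I(U,V)=\Delta F[U,V]$ for all $U,V$. The number
of blocks is then the number of components in the sense of \cite{CKM}.

Next we describe the models that appear in the classification. A species
is {\it molecular} if it has exactly one unlabelled structure (cf.\
\cite[Sec.~2.6]{BLL}). Up to isomorphism, a molecular species $M$ amounts
to a size $\nn(M)$ together with a conjugacy class of subgroups
$H_M\le S_{[\nn(M)]}$, the automorphism groups of its structures. Let $\MM$
be a set of representatives for the molecular species of non-zero size. We
write
\[
F_\eta\cong\sum_{M\in\MM}g_M\,M,
\]
with non-negative integers $g_M$. A {\it shape} is a family
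$\bl=(\lambda^M)_{M\in\MM}$ of integer partitions, almost all empty. We put
$|\bl|:=\sum_M|\lambda^M|$, and we denote by $(1^j)_M$ the shape that has
$j$ parts equal to $1$ at $M$ and is empty elsewhere. Let
\[
E_\bl:=\prod_{M\in\MM}\prod_{i}E_{\lambda^M_i}(M).
\]
Thus an $E_\bl$-structure on $\Omega$ is an indexed family $(A_{M,i})$,
where $A_{M,i}$ is a set of $\lambda^M_i$ structures of species $M$, and
where the underlying sets of all these structures form a partition of
$\Omega$. We take these sets as blocks. The species $E_\bl$ is molecular,
and its automorphism group is
\begin{equation}\label{eq:wreath}
\prod_{M\in\MM}\prod_i H_M\wr S_{\lambda^M_i}.
\end{equation}

Let $\Sym=\Z[e_1,e_2,\dots]$ be the ring of symmetric functions, with the
usual notation $e_k,h_k,p_k,m_\lambda$ of \cite[Ch.~I]{Mac}. If $P$ is a
polynomial over a commutative ring with $P(0)=1$, then
$f\mapsto f\langle P\rangle$ denotes the ring homomorphism on $\Sym$
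determined by
\[
P(t)=\sum_{j\ge0}(-1)^je_j\langle P\rangle\,t^j .
\]
We call $P$ {\it admissible} if $P\in\Z[t]$ and
$P(t)=\prod_{i=1}^d(1-a_it)$ with $d\ge0$ and positive real numbers $a_i$,
the {\it parameters} of $P$. In that case
$m_\lambda\langle P\rangle=m_\lambda(a_1,\dots,a_d)$ is a non-negative
integer. Hence every family $\PP=(P_M)_{M\in\MM}$ of admissible polynomials
defines a partitioned species
\begin{equation}\label{eq:model}
F_\PP:=\sum_{\bl}\Big(\prod_{M\in\MM}m_{\lambda^M}\langle P_M\rangle\Big)
E_\bl .
\end{equation}
Only finitely many shapes contribute in each size. This is the expanded
form of \eqref{eq:informal}, and our first main result reads as follows.

\begin{theorem}\label{thm:class}
{\em(a)} For every decomposable pair $(F,\eta)$ there is exactly one family
$\PP=(P_M)_{M\in\MM}$ of admissible polynomials for which some isomorphism
\[
F\cong F_\PP
\]
maps each $I(U,V)$ onto $\Delta F_\PP[U,V]$. The parameters of $P_M$ have
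sum $g_M$, and $\deg P_M\le g_M$.

{\em(b)} For every family $\PP$ of admissible polynomials there exist
block-preserving isomorphisms $F_\PP\times F_\PP\to\Delta F_\PP$. They are
precisely the composition operators for $F_\PP$ with images
$\Delta F_\PP[U,V]$.

In particular, $(F,\eta)\mapsto\PP$ is a bijection from the equivalence
classes of decomposable pairs to the families of admissible polynomials.
\end{theorem}

The isomorphisms in (b) are listed in Lemma~\ref{lem:match}: one matches
orbits independently of one another, with no further condition to check.
So the theorem describes all composition operators, and not only their
classes.

The main step is to find the automorphism groups. The {\it frame} of a
structure $x$ of a partitioned species is the pair $(\pi(x),\Aut(x))$. Two
frames are isomorphic if a bijection of the underlying sets transports one
to the other. We say that $x$, or its frame, {\it has shape} $\bl$ if this
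frame is isomorphic to that of an $E_\bl$-structure.

\begin{proposition}\label{prop:shape}
If $(F,\eta)$ is a decomposable pair, then every $F$-structure has exactly
one shape. In particular, its automorphism group is of the form
\eqref{eq:wreath}.
\end{proposition}

We turn to enumeration. Let $\Lambda$ be a commutative ring containing
$\mathbb Q$. A {\it weight\/} is an isomorphism-invariant function $w$ from
$F$-structures to $\Lambda$ that equals $1$ on $F[\emptyset]$. It is {\it
multiplicative} if
\begin{equation}\label{eq:mult}
w(\eta(x,x'))=w(x)\,w(x')
\end{equation}
for all $x,x'$. Axiom~(W2) of \cite{CKM} requires \eqref{eq:mult} only for
indecomposable $x$. For a subgroup $K\le S_\Omega$ let
\[
Z(K):=\frac1{|K|}\sum_{\sigma\in K}\ \prod_{\rho\in[r]}\prod_{j\ge1}
s_{\rho,j}^{\,c_{\rho,j}(\sigma)},
\]
where $c_{\rho,j}(\sigma)$ is the number of $j$-cycles of $\sigma$ on
points of sort $\rho$. The {\it cycle index series} of $F$, with a variable
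$y$ marking components, is
\[
Z_F:=\sum_x w(x)\,y^{|\pi(x)|}\,Z(\Aut(x)),
\]
the sum being over the unlabelled $F$-structures. The substitution
$s_{\rho,j}=z_\rho^j$ turns it into the ordinary generating function
$\UGF_F(\zz,y)$ of unlabelled structures. The substitution
$s_{\rho,1}=z_\rho$, $s_{\rho,j}=0$ for $j\ge2$, turns it into the
exponential generating function $\GF_F(\zz,y)$ of labelled structures.
Finally, $Z_M^{(k)}$ denotes $Z(H_M)$ with every $s_{\rho,j}$ replaced by
$s_{\rho,jk}$. Our second main result is the following.

\begin{theorem}\label{thm:cycle}
Let $(F,\eta)$ be a decomposable pair with a multiplicative weight $w$. Let
$e^w_{M,j}$ be the total weight of the unlabelled $F$-structures of shape
$(1^j)_M$, and put $P^w_M(t):=\sum_{j\ge0}(-1)^je^w_{M,j}t^j$. Then $P^w_M$
is a polynomial of degree at most $g_M$, which equals $P_M$ if $w=1$, and
\begin{align}
Z_F&=\exp\bigg(\sum_{M\in\MM}\sum_{k\ge1}\frac{y^k}{k}\,
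p_k\langle P^w_M\rangle\,Z_M^{(k)}\bigg),\label{eq:cycle}\\
\UGF_F(\zz,y)&=\prod_{M\in\MM}\frac1{P^w_M\big(y\,\zz^{\nn(M)}\big)}.
\label{eq:unlab}
\end{align}
\end{theorem}

The labelled substitution keeps only the terms with $k=1$ in
\eqref{eq:cycle}, and yields
\begin{equation}\label{eq:lab}
\GF_F(\zz,y)=\exp\big(y\GF_{F_\eta}(\zz)\big),
\end{equation}
which is the formula of \cite[Theorems~1 and~4]{CKM}. Our proof also gives
\eqref{eq:lab} under (W2) alone. For \eqref{eq:cycle} and \eqref{eq:unlab},
on the other hand, (W2) is not enough; see Example~\ref{ex:weight}.

\section{Auxiliary results, I}\label{sec:aux1}

In this section we construct the blocks of a structure, and we study how
automorphisms permute them. The first lemma condenses what we need from
\cite[Secs.~3 and~5]{CKM}, and adds a converse.

\begin{lemma}[\sc Blocks]\label{lem:blocks}
Let $(F,\eta)$ be a decomposable pair. Then $|F[\emptyset]|=1$, and there
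is a unique way to make $F$ a partitioned species with
$I(U,V)=\Delta F[U,V]$ for all $U,V$. With these blocks, $\eta$ is a
block-preserving isomorphism $F\times F\to\Delta F$. Conversely, for any
partitioned species $F$, every block-preserving isomorphism
$F\times F\to\Delta F$ is a composition operator.
\end{lemma}

\begin{proof}
Say that $W\subseteq\Omega$ {\it cuts} $x\in F[\Omega]$ if
$x\in I(W,\Omega-W)$. As $\eta$ is injective, (D1) is equivalent to the
following statement: for all $x\in F[U]$, $x'\in F[V]$ and
$W\subseteq U\amalg V$,
\begin{equation}\label{eq:cut}
W\text{ cuts }\eta(x,x')\iff
W\cap U\text{ cuts }x\ \text{ and }\ W\cap V\text{ cuts }x'.
\end{equation}
If $\eta$ is a block-preserving isomorphism onto $\Delta F$, then the cuts
are the unions of blocks, and \eqref{eq:cut} holds. This proves the
converse.

Now let $(F,\eta)$ be a decomposable pair. Take a structure $x\in F[U]$ and
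a copy $x'$ of it on a disjoint set. Since $U$ cuts $\eta(x,x')$, it cuts
$x$ by \eqref{eq:cut}, and so $F[\emptyset]\ne\emptyset$. The injectivity
of $\eta_{\emptyset,\emptyset}$ then gives $|F[\emptyset]|=1$.
Consequently, the injections $\eta_{\Omega,\emptyset}$ and
$\eta_{\emptyset,\Omega}$ are bijections, so that $\emptyset$ and $\Omega$
cut every structure on $\Omega$.

Suppose that $U$ and $W$ both cut a structure on $\Omega$, and write this
structure as $\eta_{U,V}(x,x')$ with $V=\Omega-U$. The set $V$ cuts it,
because $\emptyset$ cuts $x$ and $V$ cuts $x'$. The set $W\cap U$ cuts it,
because $W\cap U$ cuts $x$ and $\emptyset$ cuts $x'$. Hence the cuts of a
structure form a Boolean algebra of subsets of $\Omega$. Its atoms form the
only partition whose unions of blocks are the cuts. This partition is
natural by \eqref{eq:nat}, and \eqref{eq:cut} says that
$\pi(\eta(x,x'))=\pi(x)\cup\pi(x')$.
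\end{proof}

For the rest of this section, $(F,\eta)$ is a decomposable pair. Given a
set partition $\pi$, let $F[\pi]$ be the set of structures $x$ with
$\pi(x)=\pi$. By Lemma~\ref{lem:blocks}, the indecomposable structures are
those with one block, and $\eta$ restricts to bijections
\begin{equation}\label{eq:fibre}
F[\pi]\times F[\pi']\to F[\pi\cup\pi'].
\end{equation}
In particular, $|F[\pi]|=\prod_{B\in\pi}|F_\eta[B]|$. By induction on $k$,
the structures obtained by composing $k$ indecomposable ones, which form
the species $F^{(k)}_\eta$ of \cite{CKM}, are those with $k$
blocks.\footnote{So the species $F^{(k)}_\eta$ are pairwise disjoint. A
structural proof of this fact was asked for in \cite[Sec.~6]{CKM}.}

Let $\Gamma(x)$ be the permutation group that $\Aut(x)$ induces on the set
$\pi(x)$. If $U$ is a union of blocks of $x\in F[\Omega]$, we write $x|_U$
for the first entry of $\eta_{U,\Omega-U}^{-1}(x)$. Permutations of a
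subset are identified with permutations of the whole set that fix all other
elements. Following \cite{Cameron}, a permutation group is {\it
cycle-closed\/} if it contains every cycle of each of its elements.

\begin{lemma}[\sc Splitting of automorphisms]\label{lem:split}
Let $x\in F[\Omega]$, let $T\subseteq\pi(x)$, and let $U$ be the union of
the blocks in $T$.
\begin{itemize}
\item[(i)] If $\sigma\in\Aut(x)$ and $\sigma U=U$, then the restriction
$\sigma|_U$ lies in $\Aut(x)$.
\item[(ii)] $\Gamma(x|_U)$ consists of the elements of\/ $\Gamma(x)$ that
fix every block outside $T$.
\item[(iii)] $\Gamma(x)$ is cycle-closed.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=\eta(x|_U,x')$. By \eqref{eq:nat} and injectivity,
\[
\Aut(x)\cap(S_U\times S_{\Omega-U})=\Aut(x|_U)\times\Aut(x').
\]
This gives (i). It also gives (ii), since an automorphism $\sigma$ that
fixes each block outside $T$ setwise satisfies $\sigma U=U$, and acts on
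the blocks in the same way as $\sigma|_U$. For (iii), apply (i) with $T$
the support of a cycle of the permutation induced by $\sigma$.
\end{proof}

Cameron \cite{Cameron} proved that the finite cycle-closed groups are the
direct products of symmetric groups and cyclic groups of prime order. Our
task is thus to exclude cyclic factors of odd prime order. We need only the
following small part of his result.

\begin{lemma}\label{lem:two}
Let $\Gamma$ be a cycle-closed group containing cycles $c$ and $c'$, of
length at least $3$, whose supports have exactly one common point. Then
$\Gamma$ contains all permutations of the support of $c$.
\end{lemma}

\begin{proof}
Let $a$ be the common point. The points $a$, $b=c(a)$, $d=c(b)$ and
$b'=c'(a)$ are distinct. Composing from right to left, we have
$cc'c^{-1}=(a\ b)\,c'\,(a\ b)$. Hence
\[
\gamma:=cc'c^{-1}c'^{-1}=(a\ b)(b'\ b)
\]
is a $3$-cycle on $\{a,b,b'\}$, and $c\gamma c^{-1}$ is a $3$-cycle on
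$\{b,d,b'\}$. These two generate the alternating group on $\{a,b,d,b'\}$.
So $\Gamma$ contains $(a\ b)(d\ b')$, and therefore $(a\ b)$. This
transposition and $c$ generate the symmetric group on the support of $c$.
\end{proof}

The cyclic factors are excluded by averaging over structures with many
blocks. The idea of looking at the stabiliser of a random point is familiar
from Vershik's work on the infinite symmetric group \cite{Vershik}; here a
finite double count suffices.

\begin{lemma}\label{lem:young}
For every $F$-structure $x$, the group $\Gamma(x)$ is the direct product of
the full symmetric groups on its orbits.
\end{lemma}

\begin{proof}
It is enough to show that, with any cycle, $\Gamma(x)$ contains all
permutations of the support of that cycle. Indeed, $\Gamma(x)$ is then
generated by transpositions, by Lemma~\ref{lem:split}(iii), and such a
group has the required form.

Suppose that this fails for a cycle of length $k$. Then $k\ge3$, and the
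blocks in the cycle have a common size $\nn$. Call a structure $x'$ {\it
bad\/} if it has exactly $k$ blocks, all of size $\nn$, and if $\Gamma(x')$
contains a $k$-cycle without being the full symmetric group. Bad structures
exist by Lemma~\ref{lem:split}(ii). By transport of structure, $F[T]$
contains one for every partition $T$ with $k$ blocks of size $\nn$. Put
$q:=|F_\eta[[\nn]]|$, so that $q\ge1$.

Let $\pi$ be a partition with $N>k$ blocks, all of size $\nn$, and fix
$B\in\pi$. For $x\in F[\pi]$, let $\mathcal T(x)$ be the family of
$k$-subsets $T\subseteq\pi$ such that $B\in T$ and $x|_{\bigcup T}$ is bad.
By \eqref{eq:fibre}, each $k$-subset containing $B$ belongs to
$\mathcal T(x)$ for at least $q^{N-k}$ of the $q^N$ structures
$x\in F[\pi]$. So we can choose $x$ with
\[
|\mathcal T(x)|\ge q^{-k}\binom{N-1}{k-1}.
\]
By Lemma~\ref{lem:split}(ii), every $T\in\mathcal T(x)$ is the support of a
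cycle in $\Gamma(x)$, while $\Gamma(x)$ does not contain all permutations
of $T$. Lemma~\ref{lem:two} therefore shows that no two members of
$\mathcal T(x)$ meet only in $B$. Fix one member $T_0$. Then every member
contains $B$ and one of the other $k-1$ blocks of $T_0$, whence
\[
|\mathcal T(x)|\le(k-1)\binom{N-2}{k-2}.
\]
The two estimates give $N-1\le q^k(k-1)^2$, which is false for large $N$.
\end{proof}

\section{Proof of Proposition~\ref{prop:shape}}\label{sec:shape}

Let $x$ be an $F$-structure, and put $K:=\Aut(x)$. For each orbit of $K$ on
$\pi(x)$, consider the union $U$ of its blocks. By
Lemma~\ref{lem:split}(i), $K$ is the direct product of the corresponding
groups $K\cap S_U$.

Fix one orbit $\{B_1,\dots,B_k\}$, with union $U$, and put
$H:=K\cap S_{B_1}$. By Lemma~\ref{lem:split}(i) again, any element of $K$
that stabilises $B_1$ acts on $B_1$ as an element of $H$. Choose
$\tau_i\in K$ with $\tau_iB_1=B_i$, and identify $B_1\times[k]$ with $U$ by
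$(b,i)\mapsto\tau_i(b)$. If $\sigma\in K\cap S_U$ maps $B_i$ to $B_j$, then
$\tau_j^{-1}\sigma\tau_i$ stabilises $B_1$, and so acts on it as an element
of $H$. Under our identification, this says that
\[
K\cap S_U\le H\wr S_k .
\]
The left-hand side contains the groups $\tau_iH\tau_i^{-1}$, and hence the
base group $H^k$. It maps onto $S_k$ by Lemma~\ref{lem:young}. Therefore
equality holds. If $M\in\MM$ is the molecular species that belongs to the
permutation group $H$ on $B_1$, then the part of the frame of $x$ on $U$ is
the frame of an $E_k(M)$-structure. Doing this for all orbits, we see that
$x$ has a shape.

For uniqueness, observe that $\bl$ can be read off from the frame of an
$E_\bl$-structure. The parts of $\lambda^M$ are the lengths of those orbits
on blocks for which the group induced on a block by its stabiliser is
isomorphic to $H_M$ as a permutation group.\qed

\section{Auxiliary results, II}\label{sec:aux2}

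We now determine how many structures of each shape there can be. The first
lemma is a form of the orbit--stabiliser theorem. It applies to partitioned
species, and equally to functors such as $F\times F$ and $\Delta F$. For
the latter, the pair $(U,V)$ is part of the frame, and all bijections have
to respect it.

\begin{lemma}[\sc Matching of orbits]\label{lem:match}
Let $A$ and $A'$ be two such functors. A block-preserving isomorphism
$A\to A'$ exists if and only if, for each isomorphism class of frames, $A$
and $A'$ have equally many unlabelled structures with frame in that class.

All these isomorphisms are obtained as follows. Fix a representative $x$ of
each unlabelled $A$-structure. Choose for it an $A'$-structure $x'$ with
the same frame, in such a way that the $x'$ represent every unlabelled
$A'$-structure once, and map $\sigma x$ to $\sigma x'$.
\end{lemma}

\begin{proof}
A block-preserving isomorphism preserves frames and induces a bijection on
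unlabelled structures. So the condition is necessary, and the isomorphism
has the stated form. If the condition holds, then a choice of the $x'$
exists, by transport of structure. For any such choice, the map
$\sigma x\mapsto\sigma x'$ is well defined and bijective because
$\Aut(x)=\Aut(x')$. It is natural by construction, and it preserves blocks
because $\pi(x)=\pi(x')$.
\end{proof}

For each $M\in\MM$ take a sequence of variables
$\xi^M=(\xi^M_1,\xi^M_2,\dots)$, and let $\mathcal S$ be the tensor product
of the rings of symmetric functions in these sequences. The products
$m_\bl:=\prod_Mm_{\lambda^M}(\xi^M)$ form a $\Z$-basis of $\mathcal S$. Let
$F$ be a partitioned species in which every structure has a shape. We
define an additive map $\varphi:\mathcal S\to\Z$ by letting
$\varphi(m_\bl)$ be the number of unlabelled $F$-structures of shape $\bl$.
For a weight $w$, we define $\varphi_w:\mathcal S\to\Lambda$ in the same
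way, with total weights in place of numbers.

\begin{lemma}[\sc Multiplicativity]\label{lem:hom}
Let $F$ be as above.
\begin{itemize}
\item[(i)] A block-preserving isomorphism $\eta:F\times F\to\Delta F$
exists if and only if $\varphi(ff')=\varphi(f)\varphi(f')$ for all
$f,f'\in\mathcal S$.
\item[(ii)] Let $\eta$ be such an isomorphism, and let $w$ be a weight that
satisfies \eqref{eq:mult} whenever $x$ has shape $\bmu$. Then
$\varphi_w(m_\bmu f)=\varphi_w(m_\bmu)\varphi_w(f)$ for all
$f\in\mathcal S$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a frame on $(U,V)$ has shape $(\bmu,\bnu)$ if it is formed from a
frame of shape $\bmu$ on $U$ and one of shape $\bnu$ on $V$, by taking the
union of the partitions and the direct product of the groups. These frames
form one isomorphism class, and distinct pairs of shapes give distinct
classes. Every $(F\times F)$-structure has such a frame, and there are
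$\varphi(m_\bmu)\varphi(m_\bnu)$ unlabelled ones of shape $(\bmu,\bnu)$.

An unlabelled $\Delta F$-structure amounts to an unlabelled $F$-structure,
with fixed representative $x$, together with an $\Aut(x)$-orbit of unions
$U$ of blocks of $x$. Let $x$ have shape $\bl$, and index the orbits of
$\Aut(x)$ on $\pi(x)$ by the pairs $(M,i)$, as in \eqref{eq:wreath}. The
orbit of $U$ is determined by the numbers $\alpha^M_i$ of blocks that $U$
takes from the orbit $(M,i)$, and these numbers are arbitrary subject to
$0\le\alpha^M_i\le\lambda^M_i$. The stabiliser of $U$ in $\Aut(x)$ is
\[
\prod_{M,i}H_M\wr S_{\alpha^M_i}\ \times\
\prod_{M,i}H_M\wr S_{\lambda^M_i-\alpha^M_i}.
\]
So the resulting $\Delta F$-structure has shape $(\bmu,\bnu)$, where
$\mu^M$ and $\nu^M$ are obtained by sorting the non-zero entries of
$\alpha^M$ and of $\lambda^M-\alpha^M$, respectively. The number of arrays
$(\alpha^M_i)$ leading to a given pair $(\bmu,\bnu)$ is the coefficient of
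$\prod_{M,i}(\xi^M_i)^{\lambda^M_i}$ in $m_\bmu m_\bnu$, that is, the
coefficient of $m_\bl$ in this product. Summing over $x$, we find that
$\Delta F$ has $\varphi(m_\bmu m_\bnu)$ unlabelled structures of shape
$(\bmu,\bnu)$, and that their total weight is $\varphi_w(m_\bmu m_\bnu)$.

Assertion (i) now follows from Lemma~\ref{lem:match}. In (ii), $\eta$
induces a bijection between the unlabelled structures of shape
$(\bmu,\bnu)$ on the two sides. Comparing total weights gives the claim for
$f=m_\bnu$, and hence for all $f$.
\end{proof}

The next lemma is the integer-valued case of Kingman's theorem
\cite{Kingman}; see \cite{KOO} for that theorem in the language of
symmetric functions. In this case the standard argument with Bernstein
polynomials gives a short proof.

\begin{lemma}\label{lem:kingman}
Let $\chi:\Sym\to\Z$ be a unital ring homomorphism with
$\chi(m_\lambda)\ge0$ for all partitions $\lambda$. Then
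$\chi(f)=f\langle P\rangle$ for an admissible polynomial $P$ of degree at
most $\chi(e_1)$.
\end{lemma}

\begin{proof}
Put $g:=\chi(e_1)$. We have
$e_1^n=\sum_{\lambda\vdash n}\binom n\lambda m_\lambda$, with multinomial
coefficients, and $e_n=m_{(1^n)}$. Hence $0\le\chi(e_n)\le g^n/n!$, and the
integer $\chi(e_n)$ vanishes for large $n$. Thus
\[
P(t):=\sum_{j\ge0}(-1)^j\chi(e_j)t^j=\prod_{i=1}^d(1-a_it)
\]
is an integer polynomial, with non-zero complex numbers $a_i$, and $\chi$
is evaluation at $(a_1,\dots,a_d)$. We may assume that $d\ge1$. Then $g>0$,
by the bound on $\chi(e_d)$. Put $b:=(a_1,\dots,a_d)/g$, so that
$b_1+\dots+b_d=1$.

For a polynomial $f$ in $d$ variables, let
\[
\mathcal B_n(f):=\sum_{\alpha_1+\dots+\alpha_d=n}\binom n\alpha\,b^\alpha
f(\alpha/n).
\]
We claim that $\mathcal B_n(f)\to f(b)$ as $n\to\infty$. With $(u)_j$
denoting a falling factorial, the multinomial theorem gives
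\[
\sum_{\alpha}\binom n\alpha\,b^\alpha\prod_{i}(\alpha_i)_{\beta_i}
=(n)_{|\beta|}\,b^\beta .
\]
The monomial $\alpha^\beta$ differs from $\prod_i(\alpha_i)_{\beta_i}$ by a
fixed linear combination of such products of lower total degree. Dividing
by $n^{|\beta|}$, we obtain the claim for monomials, and hence in general.

If $f$ is symmetric, then
\[
\mathcal B_n(f)=\sum_{\lambda}g^{-n}\binom n\lambda\chi(m_\lambda)\,
f(\lambda/n),
\]
where $\lambda$ runs through the partitions of $n$ with at most $d$ parts.
This is a convex combination of values of $f$ on the simplex
$\Sigma=\{u\in\mathbb R^d:u_i\ge0,\ \sum_iu_i=1\}$. We apply this to the
real symmetric polynomial
\[
f(u):=\sum_{j=1}^d\big(e_j(u)-g^{-j}\chi(e_j)\big)^2 .
\]
Since $f(b)=0$, the minimum of $f$ on the compact set $\Sigma$ is $0$. A
point where it is attained has the same elementary symmetric functions as
$b$, and is therefore a rearrangement of $b$. So the $a_i$ are real and,
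being non-zero, positive. Finally, $a_1\cdots a_d=\chi(e_d)$ is a positive
integer, and the inequality between the arithmetic and geometric means
gives $g/d\ge1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:class} and \ref{thm:cycle}}
\label{sec:main}

\begin{proof}[Proof of Theorem~{\em\ref{thm:class}}]
A partition is determined by its unions of blocks. By
Lemma~\ref{lem:blocks}, the isomorphisms in (a), and those in the
definition of equivalence, are therefore just the block-preserving ones.

(a) By Proposition~\ref{prop:shape}, the map $\varphi$ is defined for $F$.
It is a unital ring homomorphism, by Lemmas~\ref{lem:blocks} and
\ref{lem:hom}(i), and it is non-negative on every $m_\bl$. We apply
Lemma~\ref{lem:kingman} to its restriction to each tensor factor of
$\mathcal S$. This gives admissible polynomials $P_M$ with
\[
\varphi(m_\bl)=\prod_{M\in\MM}m_{\lambda^M}\langle P_M\rangle .
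\]
Thus $F$ and $F_\PP$ have equally many unlabelled structures of each shape,
and Lemma~\ref{lem:match} provides the isomorphism. Conversely, the
existence of such an isomorphism forces $e_j\langle P_M\rangle$ to be the
number of unlabelled $F$-structures of shape $(1^j)_M$. So $\PP$ is unique.
For $j=1$ this number is $g_M$, which gives the sum of the parameters and,
by Lemma~\ref{lem:kingman}, the bound on the degree.

(b) By \eqref{eq:model}, the map $\varphi$ belonging to $F_\PP$ is the
tensor product of the ring homomorphisms $f\mapsto f\langle P_M\rangle$.
Hence Lemma~\ref{lem:hom}(i) gives a block-preserving isomorphism
$F_\PP\times F_\PP\to\Delta F_\PP$. By Lemma~\ref{lem:blocks}, these
isomorphisms are exactly the composition operators with images
$\Delta F_\PP[U,V]$.

By (a), two pairs are equivalent if and only if they have the same family
$\PP$. By (b), every family occurs.
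\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:cycle}}]
Since $e_j\langle P_M\rangle$ counts the unlabelled structures of shape
$(1^j)_M$, we have $P^w_M=P_M$ for $w=1$. In particular, there are no such
structures for $j>g_M$, and so $\deg P^w_M\le g_M$ for every $w$.

For the moment, let $w$ be an arbitrary weight. By
Proposition~\ref{prop:shape},
\[
Z_F=\sum_\bl\varphi_w(m_\bl)\,y^{|\bl|}
\prod_{M,i}Z\big(H_M\wr S_{\lambda^M_i}\big).
\]
P\'olya's formula for wreath products (cf.\ \cite{BLL}) says that
$Z(H_M\wr S_l)$ is obtained by writing $h_l$ as a polynomial in the power
sums and replacing each $p_k$ by $Z_M^{(k)}$. We make this replacement for
the power sums $p_k(\zeta)$ in the Cauchy identity
\[
\sum_\lambda y^{|\lambda|}m_\lambda(\xi)h_\lambda(\zeta)=
\exp\Big(\sum_{k\ge1}\frac{y^k}kp_k(\xi)p_k(\zeta)\Big)
\]
(see \cite[Ch.~I, Sec.~4]{Mac}), with $\xi=\xi^M$, and multiply over all
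$M$. The result is
\begin{equation}\label{eq:univ}
Z_F=\varphi_w\bigg(\exp\Big(\sum_{M\in\MM}\sum_{k\ge1}\frac{y^k}k\,
p_k(\xi^M)\,Z_M^{(k)}\Big)\bigg).
\end{equation}
Here $\varphi_w$ is extended $\mathbb Q$-linearly and applied to the
coefficient of each monomial in $y$ and the $s_{\rho,j}$. These
coefficients lie in $\mathcal S\otimes\mathbb Q$, because $\MM$ has only
finitely many members of each size.

If $w$ is multiplicative, then $\varphi_w$ is a unital ring homomorphism by
Lemma~\ref{lem:hom}(ii). It sends $e_j(\xi^M)$ to $e^w_{M,j}$, and hence
$p_k(\xi^M)$ to $p_k\langle P^w_M\rangle$. So \eqref{eq:univ} becomes
\eqref{eq:cycle}. The substitution $s_{\rho,j}=z_\rho^j$ sends $Z_M^{(k)}$
to $\zz^{k\nn(M)}$, and \eqref{eq:unlab} follows from the identity
$\exp\big(\sum_{k\ge1}p_k\langle P\rangle t^k/k\big)=1/P(t)$.
\end{proof}

Suppose that $w$ satisfies only (W2). Then Lemma~\ref{lem:hom}(ii) still
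applies to $m_\bmu=p_1(\xi^M)$, so that $\varphi_w$ is a homomorphism on
the subring generated by these elements. After the labelled substitution,
no other power sums remain in \eqref{eq:univ}. This proves \eqref{eq:lab}
under the exact hypotheses of \cite{CKM}.

\section{Illustrations: Three examples}\label{sec:illust}

The first example shows that the isomorphism $F\cong E(F_\eta)$ can fail,
and the second has irrational parameters. The third explains the hypothesis
on weights in Theorem~\ref{thm:cycle}. In all three we take $r=1$, and all
maps $\eta_{U,V}$ are bijective. Then (D1) holds automatically, all blocks
are points, and $P_M=1$ unless $M$ is the species $X$ of singletons.

In this situation, Theorem~\ref{thm:class} says the following. A sequence
of finite $S_n$-sets $A_n$, with $|A_0|=1$, satisfies
$A_{i+j}\cong A_i\times A_j$ as $(S_i\times S_j)$-sets for all $i,j$ if and
only if there is an admissible polynomial $P$ with
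\[
A_n\cong\coprod_{\lambda\vdash n}m_\lambda\langle P\rangle\cdot
S_n/(S_{\lambda_1}\times S_{\lambda_2}\times\cdots),\qquad n\ge0.
\]

\begin{example}[\sc Words and functions]\label{ex:words}
Fix an integer $a\ge2$. Let $F[\Omega]$ be the set of words of length
$|\Omega|$ over $[a]$, let every bijection act as the identity, and let
$\eta$ be concatenation. Then $F=\sum_na^nE_n$ and $P_X=1-at$. For
comparison, the species $E(aX)$ of functions $\Omega\to[a]$, composed by
disjoint union, has $P_X=(1-t)^a$. In both cases the indecomposable
structures form the species $aX$, and the labelled generating function is
$e^{az}$. The unlabelled generating functions, however, are $(1-az)^{-1}$
and $(1-z)^{-a}$.

The twisted operators on $E(G)$ in \cite[Theorem~23]{CKM} have the same
images as disjoint union, so they all belong to a single class for each
$G$. Concatenation lies outside that class.
\end{example}

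\begin{example}[\sc The golden ratio]\label{ex:golden}
There are exactly four classes with $F_\eta\cong3X$. Their polynomials are
\[
1-3t,\qquad(1-t)(1-2t),\qquad1-3t+t^2,\qquad(1-t)^3 .
\]
Indeed, $1-3t+ct^2$ is admissible only for $c=1,2$, and in degree $3$ the
inequality between the means forces all parameters to be $1$. The third
polynomial has parameters $\phi^{2}$ and $\phi^{-2}$, where
$\phi=(1+\sqrt5)/2$. In terms of the Lucas numbers
$L_{2n}=\phi^{2n}+\phi^{-2n}$, the corresponding species is
\begin{align*}
F&=\sum_{i\ge0}E_i^2+\sum_{i>j\ge0}L_{2(i-j)}E_iE_j\\
&=1+3X+(7E_2+X^2)+(18E_3+3E_2X)\\
&\qquad+(47E_4+7E_3X+E_2^2)+\cdots.
\end{align*}
It has $3^n$ labelled structures on $n$ points. By \eqref{eq:unlab}, its
unlabelled structures are counted by the alternate Fibonacci numbers
$1,3,8,21,55,\dots$.

Since $|F[\Omega]|=3^{|\Omega|}$, every composition operator for this
species is bijective, and so all of them lie in the same class. It follows
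from Theorems~\ref{thm:comm} and \ref{thm:assoc} below that none of them is
pointwise commutative and none is pointwise associative.
\end{example}

\begin{example}[\sc A weight that is not multiplicative]\label{ex:weight}
Let $F[\Omega]$ be the set of functions $f:\Omega\to\{0,1\}$. Put
$\varepsilon_4=-1$ and $\varepsilon_n=1$ for $n\ne4$, and let
\[
w(f):=\varepsilon_{|\Omega|}\,(-1)^{\sum_\omega f(\omega)}.
\]
Define $\eta_{U,V}(f,f')$ to be $(1-f)\amalg f'$ if $|U|=1$ and
$\varepsilon_{|V|+1}\ne\varepsilon_{|V|}$, and $f\amalg f'$ otherwise. Then
\eqref{eq:mult} holds for $|U|=1$, so that (W2) is satisfied. But
\[
\UGF_F(z,1)=\sum_{n\ge0}\varepsilon_{2n}z^{2n}
=\frac{1-2z^4+2z^6}{1-z^2}
\]
is not the reciprocal of a polynomial, and \eqref{eq:unlab} fails.
\end{example}

\section{Commutative and associative composition operators}
\label{sec:final}

A composition operator is {\it pointwise commutative} if
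$\eta(x,x')=\eta(x',x)$ for all $x,x'$. It is {\it pointwise associative}
if $\eta(\eta(x,x'),x'')=\eta(x,\eta(x',x''))$ for all $x,x',x''$. The two
properties together are the hypothesis of Menni's theorem, as explained in
\cite[Sec.~9]{CKM}. We conclude by locating each of them separately within
the classification. Throughout this section the weight is $w=1$, and
$E(F_\eta)$ is equipped with disjoint union as its composition operator.

\begin{theorem}\label{thm:comm}
For every decomposable pair $(F,\eta)$, the series $Z_F-Z_{E(F_\eta)}$ has
non-negative coefficients. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $P_M=(1-t)^{g_M}$ for all $M\in\MM$;
\item[(ii)] $(F,\eta)$ is equivalent to a pair with a pointwise commutative
operator;
\item[(iii)] $F\cong E(F_\eta)$;
\item[(iv)] $F$ and $E(F_\eta)$ have equally many unlabelled structures of
each size.
\end{itemize}
\end{theorem}

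\begin{proof}
An $E(F_\eta)$-structure has shape $(1^j)_M$ precisely when it consists of
$j$ pairwise non-isomorphic $F_\eta$-structures, each of shape $(1)_M$.
There are $\binom{g_M}j$ unlabelled structures of this kind. So the
polynomials of $E(F_\eta)$ are $(1-t)^{g_M}$. By Theorem~\ref{thm:class},
(i) implies (ii) and (iii), and clearly (iii) implies (iv).

Put $\delta_{M,k}:=p_k\langle P_M\rangle-g_M$, so that $\delta_{M,1}=0$. By
Theorem~\ref{thm:cycle},
\begin{equation}\label{eq:defect}
Z_F=Z_{E(F_\eta)}\cdot
\exp\Big(\sum_{M\in\MM}\sum_{k\ge2}\frac{y^k}k\,\delta_{M,k}Z_M^{(k)}\Big).
\end{equation}
If $g_M=0$, then $P_M=1$ and all $\delta_{M,k}$ vanish. Otherwise
$d=\deg P_M$ satisfies $1\le d\le g_M$, and convexity gives
\[
p_k\langle P_M\rangle\ge d\,(g_M/d)^k\ge g_M .
\]
Hence $\delta_{M,k}\ge0$, which proves the first assertion. For $k=2$,
equality forces $d=g_M$ and all parameters to be equal. Thus (i) holds as
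soon as all $\delta_{M,2}$ vanish.

Assume (iv). Setting $y=1$ and $s_{\rho,j}=z_\rho^j$ in \eqref{eq:defect},
we get $\sum_{M,k}\delta_{M,k}\zz^{k\nn(M)}/k=0$, and (i) follows. Finally,
assume (ii). As $\PP$ depends only on the class, we may suppose that $\eta$
itself is pointwise commutative. Then $\{x,x'\}\mapsto\eta(x,x')$ is well
defined, and by \eqref{eq:fibre} it is an isomorphism from $E_2(F_\eta)$
onto the species of $F$-structures with two blocks. Comparing the
coefficients of $y^2$ in \eqref{eq:defect}, we get
$\sum_M\delta_{M,2}Z_M^{(2)}=0$, and again (i) follows.
\end{proof}

For associativity we use the following result of Lechner, Pennig and Wood
\cite[Theorem~III, with Proposition~2.2 and Theorem~2.3]{LPW}. Let
$\mathcal V\ne0$ be a finite-dimensional Hilbert space, and let $R$ be a
unitary involution of $\mathcal V\otimes\mathcal V$. Write $R_i$ for $R$
acting in positions $i$ and $i+1$ of a tensor power. If
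$R_1R_2R_1=R_2R_1R_2$, then there are finitely many positive integers
$u_i,v_j$ such that
\begin{equation}\label{eq:LPW}
\Tr_{\mathcal V^{\otimes k}}(R_1\cdots R_{k-1})
=\sum_iu_i^k-\sum_j(-v_j)^k,\qquad k\ge2.
\end{equation}
The construction in the first half of the next proof is a species version
of their normal form for $R$.

\begin{theorem}\label{thm:assoc}
A decomposable pair is equivalent to one with a pointwise associative
operator if and only if the parameters of all its polynomials $P_M$ are
integers.
\end{theorem}

\begin{proof}
Suppose first that the parameters $a_{M,i}$ are integers. Let an
$F'$-structure on $\Omega$ be a family of pairs $(A_{M,i},W_{M,i})$, for
$M\in\MM$ and $1\le i\le\deg P_M$. Here $A_{M,i}$ is a set of
$M$-structures, the underlying sets of all these structures are the blocks
of a partition of $\Omega$, and $W_{M,i}$ is a word of length $|A_{M,i}|$
over $[a_{M,i}]$. Bijections leave the words unchanged. Taking unions of
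the sets and concatenating the words gives a pointwise associative,
block-preserving isomorphism $F'\times F'\to\Delta F'$. It is a composition
operator by Lemma~\ref{lem:blocks}. A structure has shape $(1^j)_M$ exactly
when $|A_{M,i}|=1$ for $j$ values of $i$ and all other sets are empty.
There are $e_j(a_{M,1},a_{M,2},\dots)$ unlabelled structures of this kind.
So $F'$ has the polynomials $P_M$, and Theorem~\ref{thm:class} gives the
equivalence.

Conversely, let $\eta$ be pointwise associative, and fix a size $\nn$ in
which $F_\eta$ has structures. Put $B_i:=[\nn]\times\{i\}$, and let $Y_k$
be the set of orbits of $S_{B_1}\times\dots\times S_{B_k}$ on
$F[\pi_k]$, where $\pi_k=\{B_1,\dots,B_k\}$. Write $Y:=Y_1$. The group
$S_k$ acts on $Y_k$ by permuting the indices $i$. By \eqref{eq:nat} and
\eqref{eq:fibre}, the $k$-fold composition identifies $Y^k$ with $Y_k$.

Let $R:Y^2\to Y^2$ be the action of the transposition in $S_2$. By
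associativity, we may bracket a $k$-fold composition so that the factors in
positions $i$ and $i+1$ are composed first. Naturality then shows that the
transposition $(i\ \,i{+}1)$ acts on $Y^k$ as $R$ in these two positions,
and as the identity elsewhere. Hence the linear extension of $R$, with
$\mathcal V=\mathbb C^Y$, satisfies the hypotheses for \eqref{eq:LPW}. The
trace in \eqref{eq:LPW} is the number of points of $Y_k$ fixed by a
$k$-cycle.

The stabiliser in $S_k$ of the point represented by $x$ is $\Gamma(x)$. By
Lemma~\ref{lem:young}, it contains a $k$-cycle only if it is all of $S_k$.
So the trace counts the one-point orbits of $S_k$ on $Y_k$. These
correspond to the unlabelled structures whose shape consists of the single
part $k$, placed at some $M$ of size $\nn$. Since $m_{(k)}=p_k$,
Theorem~\ref{thm:class} gives
\[
\sum_{M:\,\nn(M)=\nn}\ \sum_ia_{M,i}^k=\sum_iu_i^k-\sum_j(-v_j)^k,
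\qquad k\ge2 .
\]
The sequences $(a^k)_{k\ge2}$, for distinct $a\ne0$, are linearly
independent. As each $a_{M,i}$ is positive, it must be one of the integers
$u_1,u_2,\dots$.
\end{proof}

\end{document}
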